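\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\step}[1]{\bigskip\noindent\textit{#1}\par\medskip\noindent}

\begin{document}

\title{The Derived McKay Embedding for Non-Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $G$ act on a smooth complex variety $X$, freely in
codimension one, with canonical quotient. Bondal and Orlov conjectured that the
equivariant derived category of $X$ embeds into the derived category of any
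resolution of $X/G$. We construct such an embedding for all sufficiently high
resolutions, provided that the stabilizers in the commutator subgroup have no
element close to the identity. There is no restriction on the dimension or on
the structure of $G$. The condition holds whenever the fixed loci have
codimension at least twice the exponent of $G$. It also holds for all primitive
linear groups whose ages exceed an absolute constant. When the tangent
characters are rational, for instance for finite subgroups of
$SL_n(\mathbb{Z})$, it can be dropped. In all these cases the cyclic homology
of the orbifold is a direct summand of that of the resolution.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth connected quasiprojective variety over $\CC$. Let $G$ be a
finite group acting on $X$, freely outside a subset of codimension at least
two. Baranovsky \cite{Ba} proved that the periodic cyclic homology of the
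category $D^b_G(X)$ of equivariant sheaves is the orbifold cohomology of $X/G$.
This explains the cohomological McKay correspondence whenever $D^b_G(X)$ is
equivalent to the derived category of a crepant resolution.

From dimension four on, crepant resolutions are rare. The statement expected in
general is due to Bondal and Orlov, see Section 5 of \cite{BO}: \emph{if $X/G$
has canonical singularities, then for every resolution $Z \to X/G$ there is a
fully faithful functor $D^b_G(X) \to D^b(Z)$.}

Embeddings of this kind come from three main sources.
\begin{itemize}
\item Equivalences with crepant resolutions are known in dimension at most three
\cite{KV}, \cite{BKR} and for symplectic resolutions of linear quotients
\cite{BK}.
\item Linear actions of abelian groups are covered by Kawamata's work on the
toric minimal model program \cite{Ka1}, \cite{Ka2}.
\item Cyclic groups acting by scalars on the normal bundle of the fixed locus
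are treated in \cite{Ab} and \cite{KPS}.
\end{itemize}
For arbitrary $G$ and projective $X$, the category $D^b_G(X)$ embeds into the
derived category of some smooth projective variety \cite{BLS}, but that variety
is not in general birational to $X/G$.

In this paper we construct embeddings for arbitrary finite groups, under a
condition on eigenvalues alone. Put $\ee(\alpha) = \exp(2\pi i \alpha)$. If a
unitary operator $g$ has eigenvalues $\ee(\alpha_1), \ldots, \ee(\alpha_n)$ with
$0 \le \alpha_j < 1$, we call the $\alpha_j$ its \emph{angles} and set
$$
\age(g) = \sum_j \alpha_j, \qquad \|g\| = \sum_j \min(\alpha_j, 1 - \alpha_j).
$$
For $g$ in a stabilizer $G_x$ these numbers refer to the action on $T_xX$. By the
Reid--Tai criterion \cite{Re}, $X/G$ is canonical if and only if
$\age(g) \ge 1$ for all $x$ and all $g \in G_x \setminus \{1\}$.

\begin{theorem} \label{main}
Suppose that $X/G$ is canonical and that one of the following holds.

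(a) For every $x \in X$, every element $g \ne 1$ of $G_x \cap [G,G]$ satisfies
$\|g\| \ge 2$.

(b) For every $x \in X$, the character of $G_x$ on $T_xX$ takes rational values.

\noindent
Then there is a projective resolution $Z_0 \to X/G$, which is an isomorphism
over the smooth locus, with the following property. For every resolution $Z$
dominating $Z_0$ there is a fully faithful functor
$$
D^b_G(X) \longrightarrow D^b(Z).
$$
This functor has a right adjoint, is linear over $X/G$, and is the identity over
the smooth locus.
\end{theorem}

The main case is (a). The next statement shows its range.

\begin{corr} \label{examples}
The conclusion of Theorem \ref{main} holds in each of the following cases.

(1) The group $G$ is arbitrary, and the fixed locus of every $g \ne 1$ has
codimension at least twice the order of $g$.

(2) The group $G$ is a fixed simple group and $X$ is a linear representation
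without invariant vectors, with finitely many exceptions.

(3) The group $G \subset GL_n(\CC)$ is primitive, $X = \CC^n$, and
$\age(g) \ge c$ for all $g \ne 1$. Here $c$ is a constant independent of $G$
and $n$.
\end{corr}

Theorem \ref{main} falls short of the Bondal--Orlov conjecture in two ways. It
needs (a) or (b), and it applies only to resolutions dominating $Z_0$. In
particular, it does not prove the derived equivalence with a given crepant
resolution.

The difficulty is as follows. Equivariant blowups make all stabilizers abelian
\cite{Bat}, \cite{BG}, and they enlarge the derived category. But they also
lower ages, and once the quotient stops being canonical, a resolution of it is
no longer expected to contain the equivariant category. So one has to remove
the stabilizers while staying canonical. For abelian groups this can be done by
weighted blowups of elements of least age, in the spirit of the economic
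resolutions of \cite{Re}. For non-abelian groups an element of least age has
conjugates, and its weighted blowup is not equivariant. We therefore minimize
only over those components of the inertia stack which embed into the orbifold.
The key point is that an element which would spoil canonicity lies close to a
central one-parameter subgroup. Two conjugates of it then differ by a short
commutator, so by (a) they coincide, and this contradicts minimality. Such use of
commutators goes back to Jordan's theorem; in connection with ages it appears in
\cite{KL}. Tracking stabilizers by their action on line bundles is modelled on
Bergh's divisorialification \cite{Be}.

Section 2 gives a local criterion for full faithfulness. Section 3 proves part
(a) of Theorem \ref{main}, and Section 4 reduces part (b) to the result of
Section 3. In Section 5 we prove Corollary \ref{examples} and draw the
consequence for cyclic homology. Section 6 describes what remains open.

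\section{Generalities on Orbifolds}

A quasiprojective variety $Y$ with quotient singularities is the coarse space of
a unique smooth Deligne--Mumford stack $\cY$ whose stabilizers are trivial in
codimension one, see \cite{Vi} and Section 4 of \cite{FMN}. We call $\cY$ the
\emph{orbifold} of $Y$ and denote its stabilizers by $\Gamma_y$.

Fix a point $y$, and put $\Gamma = \Gamma_y$ and $T = T_y\cY$. Choose a
$\Gamma$-invariant Hermitian form on $T$. By Luna's lemma, $y$ has an affine
\'etale neighborhood $U/\Gamma \to Y$ over which $\cY$ is $[U/\Gamma]$, and such
that $U$ is obtained from $T$ by an \'etale base change
$U/\Gamma \to T/\Gamma$. We call this a \emph{chart} centered at $y$. After
shrinking, all fixed loci $U^H$ for $H \subset \Gamma$ are connected, and any
given finite set of line bundles on $\cY$ is given on the chart by characters of
$\Gamma$.

\begin{lemma} \label{norm}
If $u$ is unitary and $P$ is Hermitian and positive semidefinite, then
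$\|u \, \ee(P)\| \le \|u\| + \tr P$.
\end{lemma}
\noindent
\textit{Proof.} Along the analytic path $u\,\ee(tP)$ one can choose orthonormal
eigenvectors $e_j(t)$ and real lifts $\alpha_j(t)$ of the angles analytically.
Then $\alpha_j' = \langle P e_j, e_j \rangle$. These derivatives are nonnegative
and add up to $\tr P$. $\square$

\medskip
Let $f: Y' \to Y$ be a projective birational morphism of varieties with quotient
singularities. Let $\mathcal{W}$ be the normalization of the main component of
$\cY \times_Y \cY'$, with projections $q$ to $\cY$ and $p$ to $\cY'$. The map $p$
is proper and quasi-finite, so $p_*$ is exact. Define
$$
\Phi_f = p_* Lq^*: D^b(\cY) \to D^b(\cY').
$$
This functor is linear over $Y$ and commutes with \'etale base change on $Y$.
We call $f$ \emph{good} if $\Phi_f$ is fully faithful.

Take a chart $[U/\Gamma]$ of $\cY$, and let $U'$ be the normalization of the
main component of $U \times_Y Y'$. For a representation $\sigma$ of $\Gamma$ put
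$M_\sigma = \Phi_f(\cO_U \otimes \sigma)$. Since $\mathcal{W}$ is normal,
$M_\sigma$ is a reflexive sheaf. Over the smooth locus of $Y'$ it equals
$(\cO_{U'} \otimes \sigma)^\Gamma$.

\begin{lemma} \label{criterion}
The functor $\Phi_f$ has a right adjoint. Suppose that $Y$ is covered by charts
over which $\Ext^i(M_\sigma, M_\tau) = 0$ for all $i > 0$ and all
$\sigma, \tau$. Then $f$ is good. One may use any \'etale presentations
$[U/\Gamma]$ with $U$ affine in place of charts.
\end{lemma}
\noindent
\textit{Proof.} On quasicoherent derived categories $\Phi_f$ has a right
adjoint. It commutes with \'etale base change on $Y$, because $\Phi_f$ preserves
perfect complexes. Over a chart it is $R\Hom(M_{\CC[\Gamma]}, -)$. This preserves
bounded coherent complexes, since $f$ is proper and $\cY'$ is smooth.

For two objects $A, B$, the functor $\Phi_f$ induces a map between the direct
images on $Y$ of $R\mathcal{H}om(A,B)$ and $R\mathcal{H}om(\Phi_f A, \Phi_f B)$.
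It suffices to show that this map is an isomorphism over each chart. There the
bundles $\cO_U \otimes \sigma$ generate the derived category up to direct
summands. By assumption only the map
$$
\Hom_U(\cO_U \otimes \sigma, \cO_U \otimes \tau)^\Gamma \to
\Hom(M_\sigma, M_\tau)
$$
remains to be considered. Its source is a reflexive module on $U/\Gamma$ and its
target is torsion free. It is an isomorphism outside codimension two, because
$f$ is. Hence it is an isomorphism. $\square$

\section{Removing Stabilizers by Weighted Blowups}

Let $\cL$ be a finite set of line bundles on $\cY$. Denote by
$K_y \subset \Gamma_y$ the normal subgroup of elements acting trivially on the
fibers of all $L \in \cL$. Consider the condition
$$
(*) \qquad \age(g) \ge 1 \ \text{ for } g \in \Gamma_y \setminus \{1\}, \qquad
\|g\| \ge 2 \ \text{ for } g \in K_y \setminus \{1\}, \qquad \text{for all } y.
$$

\begin{prop} \label{actual}
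If $(\cY, \cL)$ satisfies $(*)$, there is a sequence of good morphisms
$Z_0 = Y_N \to \ldots \to Y_1 \to Y$ with $Z_0$ smooth. Each of them is an
isomorphism over the smooth locus of its target.
\end{prop}

This implies Theorem \ref{main}(a). Take $\cY = [X/G]$, and let $\cL$ consist of
the characters of $G$, so that $K_x = G_x \cap [G,G]$. Compose the functors
$\Phi_f$, and then pull back along $Z \to Z_0$. The last functor is fully
faithful because both varieties are smooth.

To prove the proposition we choose a center (Step 1) and construct a weighted
blowup (Step 2). We show that it preserves $(*)$ (Step 3) and is good (Step 4),
and that the process stops (Step 5).

\step{Step 1: Choice of the Center.}
Assume that $Y$ is singular. Let $\kappa$ be the maximum of $|K_y|$, and let
$C \subset \cY$ be the locus where it is attained. In a chart centered at $y$ we
have $K_u = \Gamma_u \cap K_y$ for $u \in U$. So $C$ is closed, and near
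$y \in C$ it is $U^K$, where $K = K_y$. If $\kappa = 1$ then $C = \cY$.

For $y \in C$ write $T = T^K \oplus T_K$, where $T_K$ is the orthogonal
complement of $T^K$. Both summands are $\Gamma$-stable. For $g \in \Gamma$ let
$a(g)$ be the unique Hermitian operator preserving both summands such that
$\ee(a(g)) = g$, with eigenvalues
$$
\text{in } [0,1) \text{ on } T^K, \qquad \text{in } (0,1] \text{ on } T_K.
$$
Its kernel is $T^K \cap T^g$. Call $\tr a(g)$ the \emph{height} of $g$. If
$a(g) \ne 0$ the height is at least 1. Indeed, for $g \ne 1$ it is at least
$\age(g)$, and for $g = 1$ it is $\dim T_K$.

Let $I$ be the inertia stack of $C$. Its points are pairs $(y, g)$ with $y \in C$
and $g \in \Gamma_y$. A neighborhood of $(y,g)$ consists of the pairs $(u, g)$
with $u \in U^K \cap U^g$. In particular, the height is locally constant on $I$.

Call a connected component $J$ of $I$ \emph{embedded} if its height is positive
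and for each $y$ there is at most one $g \in \Gamma_y$ with $(y,g) \in J$. Such
an element $g$ is central in $\Gamma_y$, since conjugate elements give isomorphic
points of $I$.

Embedded components exist. If $\kappa > 1$, any component of the unit section is
one. If $\kappa = 1$, an element is determined by its action on $\cL$, and this
action is locally constant on $I$. So in that case every component outside the
unit section is embedded.

\emph{Choose an embedded component $J$ of least height $h$.} Let
$\Sigma \subset C$ be its image, a closed substack consisting of points with
nontrivial stabilizer. For $y \in \Sigma$ let $\gamma = \gamma_y$ be the element
with $(y, \gamma) \in J$, and put $a = a_y = a(\gamma)$. The operator $a$
commutes with $\Gamma$. In a chart centered at $y$, the locus $\Sigma$ is
$U^K \cap U^\gamma$.

\step{Step 2: The Weighted Blowup.}
Take a chart centered at $y \in \Sigma$. Choose linear coordinates $x_i$ on $T$
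in which $a$ is diagonal, with entries $a_i$. Let $F^s \subset \cO_U$ be the
ideal generated by the monomials $x^m$ with $\sum a_i m_i \ge s$.

These ideals do not depend on the coordinates. To see this, let $\varphi$ be a
function vanishing on $\Sigma$, with $\gamma^*\varphi = \ee(\beta)\varphi$ and
$0 < \beta \le 1$. Every monomial in the Taylor expansion of $\varphi$ at a point
of $\Sigma$ has positive weight congruent to $\beta$ modulo 1. So
$\varphi \in F^\beta$. The coordinates with $a_i > 0$ are themselves functions of
this kind, with $\beta = a_i$. Therefore $F^s$ is generated by the products of
such functions whose numbers $\beta$ add up to at least $s$.

Hence the $F^s$ are $\Gamma$-stable and glue to ideals on $\cY$, trivial outside
$\Sigma$. Let $f: Y' \to Y$ be the Proj of the sheaf of algebras given on charts
by $\bigoplus_{s \in \mathbb{N}} (F^s)^\Gamma$, and let $E$ be its exceptional
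divisor.

Over a chart, $f$ is an \'etale base change of the same construction for
$T/\Gamma$, which we now describe. Let $r$ be the order of $\gamma$, so that $ra$
has integer eigenvalues. The group
$$
\widehat{\Gamma} = (\Gamma \times \CC^*)/\langle (\gamma^{-1}, \ee(1/r)) \rangle
\quad \text{acts on } T \times \CC \text{ by } \quad
(g,z)\cdot(x,t) = (g z^{ra} x, \; z^{-r} t).
$$
Put $T_0 = \ker a$ and
$$
\mathcal{T}' = \big[ \big((T \setminus T_0) \times \CC\big) / \widehat{\Gamma}
\,\big].
$$
This is a smooth Deligne--Mumford stack. Setting $t = 1$ identifies the
semi-invariant polynomials of weight $z^{rs}$ with $(F^s)^\Gamma$. So the coarse
space of $\mathcal{T}'$ is the Proj above. The open part $\{t \ne 0\}$ is
$[(T \setminus T_0)/\Gamma]$, and $E = \{t = 0\}$.

Every element of $\widehat{\Gamma}$ of finite order has a unique representative
$(g, \ee(-\theta/r))$ with $0 \le \theta < 1$. Denote it by $[g, \theta]$. It acts
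on $T$ by $g\,\ee(-\theta a)$, and on the last coordinate by $\ee(\theta)$.

\step{Step 3: The Condition $(*)$ Is Preserved.}
Let $[g,\theta] \ne 1$ fix a point $(x,0)$ with $x \notin T_0$. Write
$g\,\ee(-\theta a) = \ee(P)$, where $P$ is Hermitian with eigenvalues in $[0,1)$.
The operator $P$ commutes with $a$ and preserves $T^K$ and $T_K$. The tangent
space of $\mathcal{T}'$ is the quotient of $T \oplus \CC$ by a trivial
representation. So the age of $[g,\theta]$ is $\theta + \tr P$.

\begin{lemma} \label{key}
We have $\theta + \tr P \ge 1$.
\end{lemma}
\noindent
\textit{Proof.} Suppose that $\theta + \tr P < 1$. If $\theta = 0$, then
$g \ne 1$ has age less than 1, against $(*)$. So $\theta > 0$. The eigenvalues of
$\theta a + P$ lie in $[0,1)$ and are positive on $T_K$. Hence
$$
a(g) = \theta a + P, \qquad
0 < \tr a(g) < \theta h + (1 - \theta) \le h.
$$
We will show that the component of $I$ containing $(y,g)$ is embedded. This
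contradicts the choice of $h$.

Let $B \subset I$ consist of the pairs $(y', g')$ such that
\begin{itemize}
\item $y' \in \Sigma$;
\item $P' = a(g') - \theta a_{y'}$ is positive semidefinite, of trace less
than 1;
\item $g'$ acts on each $L \in \cL$ by the same scalar as $g$.
\end{itemize}
Then $(y,g) \in B$. On the closed subset of $I$ lying over $\Sigma$, the last two
conditions are locally constant, since the joint spectrum of the commuting
operators $a(g')$ and $a_{y'}$ is. So $B$ is closed. For $(y',g') \in B$ we have
$\ker a(g') \subset \ker a_{y'}$, because $\theta > 0$. Hence a whole
neighborhood of $(y',g')$ in $I$ lies over $\Sigma$, and $B$ is also open. Thus
$B$ is a union of components of $I$.

Let $(y', g')$ and $(y', g'')$ lie in $B$, with operators $P'$ and $P''$. Then
$g'^{-1} g''$ belongs to $K_{y'}$. The factor $\ee(\theta a_{y'})$ commutes with
$\Gamma_{y'}$ and cancels, so $g'^{-1} g'' = \ee(-P')\,\ee(P'')$. By Lemma
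\ref{norm},
$$
\|g'^{-1} g''\| \le \tr P' + \tr P'' < 2.
$$
Now $(*)$ gives $g' = g''$. So every component of $B$ is embedded. $\square$

\medskip
In particular, the stabilizers of $\mathcal{T}'$ are trivial in codimension one.
So $\mathcal{T}'$ is the local model of the orbifold $\cY'$, and the first half
of $(*)$ holds on $\cY'$.

Extend each $L \in \cL$ from $\cY \setminus \Sigma$ to a line bundle on the smooth
stack $\cY'$. Let $\cL'$ consist of these extensions and of $\cO(E)$. Every
character of $\Gamma$ extends to $\widehat{\Gamma}$, and over a chart two
extensions of a line bundle differ by a power of $\cO(E)$. Hence $[g,\theta]$
acts trivially on $\cL'$ exactly when $\theta = 0$ and $g \in K$. So at the point
$y' = (x,0)$ we have
\begin{equation} \label{newK}
K_{y'} = \{ g \in K : gx = x \}.
\end{equation}
Such an element has the same eigenvalues on $T_{y'}\cY'$ as on $T$. Thus
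$(\cY', \cL')$ satisfies $(*)$.

\step{Step 4: Full Faithfulness.}
This is the usual weight estimate for a wall crossing, compare \cite{Ka1}. By
Lemma \ref{criterion} and flat base change we may work on $\mathcal{T}'$.

Let $\sigma$ be an irreducible representation of $\Gamma$. The central element
$\gamma$ acts on it by $\ee(j_\sigma/r)$, with $0 \le j_\sigma < r$. Extend
$\sigma$ to a representation $\widehat{\sigma}$ of $\widehat{\Gamma}$ by letting
$z \in \CC^*$ act as $z^{j_\sigma}$.

We claim that $M_\sigma$ is the vector bundle associated with
$\widehat{\sigma}$. Both sheaves are reflexive and they agree outside $E$. So it
is enough to compare them at the generic point of $E$. Let $v$ be the monomial
valuation of $\CC(T)$ with $v(x_i) = a_i$. It is $\Gamma$-invariant, hence it is
the only extension of the valuation of $E$. A nonzero equivariant rational map
$\varphi: T \dashrightarrow \sigma$ is regular along $E$ as a section of
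$M_\sigma$ when $v(\varphi) \ge 0$. As a section of $\widehat{\sigma}$ it is
$t^{-j_\sigma/r}\varphi(t^a x)$, which is regular when
$v(\varphi) \ge j_\sigma/r$. The two conditions are equivalent, because
$v(\varphi) \equiv j_\sigma/r$ modulo 1. This proves the claim.

It follows that
$$
\Ext^i(M_\sigma, M_\tau) = \Big( H^i\big((T \setminus T_0) \times \CC, \cO\big)
\otimes \widehat{\sigma}^{\vee} \otimes \widehat{\tau} \Big)^{\widehat{\Gamma}}.
$$
Give $x_k$ weight $ra_k$ and $t$ weight $-r$. Only classes of weight
$j_\tau - j_\sigma > -r$ can contribute to the invariants. But the higher
cohomology is spanned by Laurent monomials $x^m t^e$ with $e \ge 0$, and with
$m_k \le -1$ whenever $a_k > 0$. Their weights are at most $-rh \le -r$. So the
higher Ext groups vanish, and $f$ is good.

\step{Step 5: Termination.}
By (\ref{newK}) the number $\kappa$ does not increase. Suppose that a point
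$y' = (x,0)$ over $y \in \Sigma$ still has $|K_{y'}| = \kappa$. We claim that
$|\Gamma_{y'}| < |\Gamma_y|$.

Indeed, $x$ lies in $T^K \setminus T_0$. So it has a nonzero component
$x_\alpha$ in an eigenspace of $a$ with eigenvalue $0 < \alpha < 1$. If
$[g,\theta]$ fixes $x$, then $g x_\alpha = \ee(\theta\alpha) x_\alpha$ with
$0 \le \theta\alpha < \alpha$. Thus $g$ determines $\theta$, and $g \ne \gamma$.
This proves the claim.

Let $S_m$ be the locus where $|K_y| = \kappa$ and $|\Gamma_y| = m$. Let $n_m$ be
its number of connected components. In a chart centered at a point of $S_m$, this
locus is $U^\Gamma$. Hence each component of $S_m$ either lies in $\Sigma$ or is
disjoint from it. Let $m_0$ be the largest order of a stabilizer on $\Sigma$. By
the claim, passing to $\cY'$ leaves $n_m$ unchanged for $m > m_0$ and decreases
$n_{m_0}$.

So the sequence $(\ldots, n_3, n_2, n_1)$ decreases lexicographically. If
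$\kappa > 1$, then $\kappa$ drops after finitely many steps. If $\kappa = 1$,
then after finitely many steps all stabilizers are trivial. This completes the
proof of Proposition \ref{actual}. $\square$

\section{Rational Tangent Characters}

We now assume (b). Short commutators may be present, and we remove them by two
explicit good morphisms. After that Proposition \ref{actual} applies.

\step{Step 1: The Wonderful Blowup.}
A \emph{flat} is a connected component of $X^H$ for a subgroup $H \ne 1$. The
pointwise stabilizer of a flat of codimension two embeds into $SL_2(\CC)$, since
each of its nontrivial elements has $\age(g) = \age(g^{-1}) = 1$. Either it
contains $-1$, or it is cyclic of odd order. In the second case its order is 3 by
rationality, and we call the flat \emph{special}.

Let $\pi: \widetilde{X} \to X$ be obtained by blowing up the strict transforms of
all nonspecial flats, in order of increasing dimension. Apart from the omission
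of the special flats, this is the maximal wonderful blowup, see \cite{MP},
\cite{BG}. The centers are smooth and transversal to the earlier exceptional
divisors. The exceptional divisors $E_W$ have simple normal crossings.

We recall the local structure. Let $p \in \widetilde{X}$ lie over $x$, put
$\Gamma = G_p$, and linearize the action of $G_x$ on $V = T_xX$. If $p$ lies on no
$E_W$, then $\Gamma$ is trivial or is the group of a special flat. Otherwise the
flats $W$ with $p \in E_W$ form a chain
$V^{G_x} = V_1 \subset \ldots \subset V_r$. Put $V_{r+1} = V$ and
$N_j = V_{j+1}/V_j$. The point $p$ determines $\Gamma$-stable lines
$\ell_j \subset N_j$ with the following property:
\begin{itemize}
\item[(F)] a flat containing $V_j + \ell_j$ contains $V_{j+1}$ if $j < r$, and
is special if $j = r$.
\end{itemize}
Moreover, with $\ell_0$ the trivial character, we have
\begin{equation} \label{tangent}
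T_p\widetilde{X} \simeq V_1 \oplus \bigoplus_{j=1}^r (\ell_{j-1}^{-1} \otimes
\ell_j) \oplus \bigoplus_{j=1}^r \ell_j^{-1} \otimes (N_j/\ell_j).
\end{equation}
Here $\ell_{j-1}^{-1} \otimes \ell_j$ is the normal line to $E_{V_j}$.

To see this, write $V = V_1 \oplus \ell_1 \oplus Q$ equivariantly. The blowup of
$V_1$ has the linear chart $V_1 \oplus \ell_1 \oplus (\ell_1^{-1} \otimes Q)$.
The strict transforms passing through its origin are those of the flats
containing $\ell_1$, and they are again linear. The smallest of them is the next
center, unless it is special. Now repeat.

Call a flat $W$ \emph{even} if some $s_W \in G$ fixes it pointwise and acts by
$-1$ on its normal bundle. Then $s_W$ fixes $E_W$ pointwise.

\begin{lemma} \label{ages}
Let $g \in \Gamma \setminus \{1\}$ have age less than 1 on $T_p\widetilde{X}$.
Then there is an even flat $W$ with $p \in E_W$ such that either $g = s_W$, or
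$g$ is not a reflection and its angle on the normal line to $E_W$ is
$1 - \age(g)$.
\end{lemma}
\noindent
\textit{Proof.} Necessarily $r \ge 1$. Let $\theta_j$ be the angle of $g$ on
$\ell_j$, with $\theta_0 = 0$, and denote fractional parts by braces. By
(\ref{tangent}),
$$
\age(g) = \sum_j \{\theta_j - \theta_{j-1}\} +
\sum_j \sum_{\alpha} \{\alpha - \theta_j\},
$$
where $\alpha$ runs over the angles of $g$ on $N_j$. Since the total is less than
1, we get $\theta_1 \le \ldots \le \theta_r$. The first sum is then $\theta_r$,
and it follows that $\alpha \ge \theta_j$ on $N_j$.

If $\theta_r = 0$, then (F) shows that $V^g$ is a special flat, and the age is 1.
So there is a first index $k$ with $\theta_k > 0$. By (F), $g$ is trivial on
$V_k$.

Let $H$ be the pointwise stabilizer of $V_j$. The trace of $g^i$ on $V_j$ is the
average over $h \in H$ of the traces of $g^i h$ on $V$. So $g$ has a rational
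characteristic polynomial on each $N_j$. For $j \ge k$ its angles on $N_j$ are
nonzero, their mean is $1/2$, and the least of them has the form
$\theta_j = 1/m_j$. Thus
$$
\age(g) = \frac{1}{m_r} + \sum_{j \ge k} \dim N_j \Big( \frac12 - \frac{1}{m_j}
\Big), \qquad m_k \ge \ldots \ge m_r \ge 2.
$$
If $m_k = 2$, then $g = s_{V_k}$. Otherwise let $l$ be the last index with
$m = m_l \ge 3$, and put $D = \dim V_{l+1}/V_k$. Then
$\age(g) \ge 1/m + D(1/2 - 1/m)$, which forces $D \le 3$. Each of
$N_k, \ldots, N_l$ has dimension at least 2, so $k = l$.

If $D = 3$, then $m = 3$ and the angles on $N_k$ are $1/3, 1/2, 2/3$. So $g^3$
fixes $V_k + \ell_k$, acts nontrivially on $N_k$, and has even order. This
contradicts (F). Hence $D = 2$, and $g$ has at least two nontrivial eigenvalues
on $T_p\widetilde{X}$.

If $k < r$, the age is $3/2 - 2/m$. So $m = 3$ and the age is $5/6$. The element
$g^3$ shows that $V_{k+1}$ is even, and the normal angle along $E_{V_{k+1}}$ is
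$1/6$. If $k = r$, then $V_r$ is nonspecial of codimension two, hence even. The
age is $1 - 1/m$, and the normal angle along $E_{V_r}$ is $1/m$. $\square$

\medskip
So the reflections in $\Gamma$ are the elements $s_W$ with $p \in E_W$. They
generate an elementary abelian 2-group $R$. The group $\Gamma/R$ acts linearly on
$T_p\widetilde{X}/R$. This representation is obtained from (\ref{tangent}) by
squaring the normal characters of the even divisors.

Represent a nontrivial coset by an element whose normal angles along the even
divisors are less than $1/2$. The age of the coset is the age of this element
plus the sum of those angles. By Lemma \ref{ages} it is at least 1. Therefore
$Y' = \widetilde{X}/G$ is canonical, and the stabilizers of $\cY'$ are the groups
$\Gamma/R$.

\step{Step 2: The Morphism $Y' \to X/G$ Is Good.}
By Lemma \ref{criterion} we may assume that $X$ is affine. The natural map
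$\rho: [\widetilde{X}/G] \to \cY'$ is locally the quotient by $R$, so it is flat.
We have $M_\sigma = \rho_*(\cO \otimes \sigma)$. With
$\mathcal{E} = \rho^* M_\sigma$, adjunction gives
$$
\Ext^i(M_\sigma, M_\tau) = \big( H^i(\widetilde{X}, \mathcal{E}^\vee) \otimes
\tau \big)^G .
$$
Here $\mathcal{E} \subset \cO \otimes \sigma$ consists of the sections whose
restriction to each even $E_W$ takes values in $\sigma^{s_W}$. Locally it is a
sum of line bundles, according to the characters of $R$.

Filter $\mathcal{E}^\vee \supset \cO \otimes \sigma^\vee$ by the number of polar
divisors. The graded pieces of the quotient
$\mathcal{E}^\vee/(\cO \otimes \sigma^\vee)$ are direct sums of the sheaves
$$
\cO_{E_S}\Big(\sum_{W \in S} E_W\Big) \otimes \sigma^\vee_S .
$$
Here $S$ is a nonempty set of even flats, $E_S = \bigcap_{W \in S} E_W$, and
$\sigma_S^\vee$ is the common $(-1)$-eigenspace of the $s_W$ with $W \in S$.

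The first factor has a Koszul resolution by the line bundles
$\cO(\sum_{W \in S'} E_W)$ with $S' \subset S$. Each $E_W$ is the total transform
of the exceptional divisor of a single smooth blowup. For such a blowup, both
$\cO$ and $\cO(E)$ have derived direct image $\cO$. Undoing the blowups one at a
time, we find that the inclusion of $\cO$ into each of these line bundles becomes
an isomorphism under $R\pi_*$. Hence $R\pi_*$ kills all the graded pieces. So
$H^i(\widetilde{X}, \mathcal{E}^\vee) = 0$ for $i > 0$, as required.

\step{Step 3: The Special Flats.}
For each $d$, the union of the $E_W$ with $\dim W = d$ is $G$-invariant. Its
image defines a line bundle on $\cY'$. Let $\cL$ be the set of these bundles. An
element of $\Gamma/R$ acting trivially on $\cL$ has a representative with all
$\theta_j = 0$. By (F), $K_y$ is therefore trivial except on the image $C$ of the
strict transforms of the special flats. Along $C$ it is the group $K$ of order 3
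with nonzero angles $1/3, 2/3$. At a general point of $C$ it is the whole
stabilizer.

Take a chart $[U/\Gamma']$ of $\cY'$ centered on $C$. The variety $U/K$ has
transversal $A_2$ singularities. Let $\mathfrak{m}$ be the ideal of its reduced
singular locus. The blowup $\widetilde{U}$ of $\mathfrak{m}$ is a crepant
resolution. The ideals $(\mathfrak{m}^s)^{\Gamma'}$ depend only on the groups
$K_y$, so they glue. Their Proj is a morphism $Y'' \to Y'$, given on the chart by
$\widetilde{U}/(\Gamma'/K)$.

The group $\Gamma'/K$ acts faithfully on $U^K$, so it acts on $\widetilde{U}$
freely in codimension one. Hence $\cY''$ is locally
$[\widetilde{U}/(\Gamma'/K)]$. The morphism $Y'' \to Y'$ is crepant, and so $Y''$
is canonical.

On $\widetilde{U}$, the sheaf $M_\sigma$ is a sum of the analogous sheaves
$M_\chi$ for characters $\chi$ of $K$. These are the tautological bundles of the
$A_2$ resolution. Indeed, the exceptional valuations take the values $(1/3, 2/3)$
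and $(2/3, 1/3)$ on the transversal coordinates $(x_1,x_2)$. On the character of
$x_1$, their least nonnegative values are attained by the global sections $x_1$
and $x_2^2$, and the other nontrivial character is symmetric. Tautological
bundles have no higher Ext groups \cite{KV}. By Lemma \ref{criterion},
$Y'' \to Y'$ is good.

Finally, the bundles in $\cL$ descend canonically to $[(U/K)/(\Gamma'/K)]$, and
so they pull back to $\cY''$. The stabilizers of $\cY''$ act faithfully on them.
Thus $(*)$ holds on $\cY''$, with all $K_y$ trivial. Proposition \ref{actual} now
proves Theorem \ref{main}(b). $\square$

\section{Examples and Cyclic Homology}

\noindent
\textit{Proof of Corollary \ref{examples}.} If $g$ has order $m$, each nontrivial
eigenvalue contributes at least $1/m$ to $\|g\|$. So in case (1) we have
$\age(g) \ge \|g\| \ge 2$, and Theorem \ref{main}(a) applies.

A nontrivial irreducible representation of a simple group is faithful. So (1)
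applies to every representation with at least $2|G|$ nontrivial irreducible
summands. This gives (2).

For (3) we may assume that $G$ is unitary and that $n > c \ge 13$. It suffices to
bound $\min(\age(g), \age(g^{-1}))$ by an absolute constant when $\|g\| < 2$.
Abelian normal subgroups of $G$ are scalar. By Frobenius' lemma (\cite{Is},
Chapter 14), two elements of a finite unitary group commute if their eigenvalues
lie on a sufficiently short fixed arc. Hence there is an absolute
$\varepsilon > 0$ such that every element of $G$ within operator distance
$17\varepsilon$ of the identity is scalar.

Write $|\alpha|$ for the distance from $\alpha$ to $\mathbb{Z}$. Let $g'$ be a
conjugate of $g$. Let $\Pi$ be the spectral projector of $g'$ for the angles with
$|\alpha| > \varepsilon$. Its rank is less than $2/\varepsilon$. Let $\mu$ be the
sum of the spectral measures, with respect to $g$, of an orthonormal basis of the
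image of $\Pi$.

Choose $0 < \delta < 1$ with
$4\delta + 8\pi^2\delta^2/\varepsilon \le \varepsilon^2$. Define constants
$\eta_1 = 1 > \eta_2 > \ldots$ as follows. By Dirichlet's theorem there is an
integer $k_i$ such that any $2/\eta_i$ or fewer real numbers $\alpha$ satisfy
$|k\alpha| \le \delta$ for a common integer $1 \le k \le k_i$. Put
$\eta_{i+1} = \delta/k_i$.

For some $i \le \lceil 2/(\varepsilon\delta) \rceil$, the set
$\eta_{i+1} < |\alpha| \le \eta_i$ has $\mu$-measure at most $\delta$. Choose
$k \le k_i$ as above for the angles of $g$ with $|\alpha| > \eta_i$. Then
$\int |\ee(k\alpha) - 1|^2 d\mu \le \varepsilon^2$. So $(g^{\pm k} - 1)\Pi$ has
operator norm at most $\varepsilon$. It follows that $g^k g' - g' g^k$ has
operator norm at most $4\pi\varepsilon + 4\varepsilon < 17\varepsilon$. Hence the
commutator of $g^k$ and $g'$ is a scalar. This scalar is 1. Otherwise
$\tr g' = 0$, whereas $|\tr g' - n| < 4\pi < n$.

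Thus, for an absolute integer $k_0$, the element $g^{k_0}$ commutes with all
conjugates of $g$. It is central in the normal subgroup they generate, so it is
scalar. The angles of $g$ are then congruent modulo $1/k_0$, and all but at most
$4k_0$ of them coincide. Hence $g$ or $g^{-1}$ has age less than $2 + 4k_0$.
$\square$

\medskip
Recall that Keller \cite{Ke} attaches to the categories above mixed complexes
$C_G(X)$ and $C(Z)$. For a graded $\CC[u]$-module $W$ of finite projective
dimension these give homology groups $HC_\bullet(-, W)$. Hochschild, cyclic,
negative cyclic and periodic homology are special cases.

\begin{corr}
In the situation of Theorem \ref{main}, the complex $C_G(X)$ is a direct summand
of $C(Z)$ in the derived category of mixed complexes. So for every $W$ as above
there is a split injection
$$
\Big( \bigoplus_{g \in G} HC_\bullet(X^g, W) \Big)_G \longrightarrow
HC_\bullet(Z, W).
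$$
In particular, $H^*_{orb}(X/G, \CC)$ is a direct summand of $H^*(Z, \CC)$ as a
$\mathbb{Z}/2$-graded vector space.
\end{corr}
\noindent
\textit{Proof.} The embedding is a composition of derived inverse and direct
images, so it lifts to the DG level. Its right adjoint is a left inverse. The
mixed complex is functorial for such functors and invariant under derived
equivalences \cite{Ke}, which gives the first assertion. The rest follows from
Theorem 1 of \cite{Ba}, which identifies the homology of $C_G(X)$ with the left
hand side, and from the identification of periodic homology with cohomology
recalled in Section 4 of \cite{Ba}. $\square$

\section{Concluding Remarks}

The second half of $(*)$ was used only once, at the end of the proof of Lemma
\ref{key}. Without it, the set $B$ may contain several elements of one
stabilizer. They would have to be blown up simultaneously, and the result is in
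general not an orbifold. Even when these elements commute, one would need a form
of Kawamata's toric embedding theorem which is equivariant for a group permuting
the rays. We do not know how to prove this.

Proposition \ref{actual} is slightly stronger than Theorem \ref{main}(a). It
allows all equivariant line bundles in place of the characters of $G$, and it
applies to orbifolds which are not global quotients.

Finally, suppose that $X/G$ has a crepant resolution $Y$ and that Theorem
\ref{main} applies. Then $D^b(Y)$ and $D^b_G(X)$ are both semiorthogonal
components of $D^b(Z)$ for a single resolution $Z$, and they agree over the
smooth locus of $X/G$. It is natural to ask whether they are related by
mutations. A positive answer would give, in these cases, the equivalence on which
the approach of \cite{Ba} to crepant resolutions rests.

\begin{thebibliography}{BKR}

\bibitem[Ab]{Ab} R. Abuaf, Categorical crepant resolutions for quotient
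singularities, arXiv:1406.4409.

\bibitem[Ba]{Ba} V. Baranovsky, Orbifold cohomology as periodic cyclic homology,
Internat. J. Math. 14 (2003).

\bibitem[Bat]{Bat} V. Batyrev, Canonical abelianization of finite group actions,
arXiv:math/0009043.

\bibitem[Be]{Be} D. Bergh, Functorial destackification of tame stacks with
abelian stabilisers, Compos. Math. 153 (2017).

\bibitem[BG]{BG} L. Borisov, P. Gunnells, Wonderful blowups associated to group
actions, arXiv:math/0009051.

\bibitem[BK]{BK} R. Bezrukavnikov, D. Kaledin, McKay equivalence for symplectic
resolutions of quotient singularities, Proc. Steklov Inst. Math. 246 (2004).

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, The McKay correspondence as
an equivalence of derived categories, J. Amer. Math. Soc. 14 (2001).

\bibitem[BLS]{BLS} D. Bergh, V. Lunts, O. Schn\"urer, Geometricity for derived
categories of algebraic stacks, Selecta Math. 22 (2016).

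\bibitem[BO]{BO} A. Bondal, D. Orlov, Derived categories of coherent sheaves,
Proceedings of the ICM (Beijing, 2002), vol. II; arXiv:math/0206295.

\bibitem[FMN]{FMN} B. Fantechi, E. Mann, F. Nironi, Smooth toric
Deligne--Mumford stacks, J. Reine Angew. Math. 648 (2010).

\bibitem[Is]{Is} I. M. Isaacs, Character Theory of Finite Groups, Academic Press,
1976.

\bibitem[Ka1]{Ka1} Y. Kawamata, Log crepant birational maps and derived
categories, J. Math. Sci. Univ. Tokyo 12 (2005).

\bibitem[Ka2]{Ka2} Y. Kawamata, Derived categories of toric varieties III,
arXiv:1412.8040.

\bibitem[Ke]{Ke} B. Keller, On the cyclic homology of exact categories, J. Pure
Appl. Algebra 136 (1999).

\bibitem[KL]{KL} J. Koll\'ar, M. Larsen, Quotients of Calabi--Yau varieties, in:
Algebra, Arithmetic, and Geometry, vol. II, Progr. Math. 270 (2009).

\bibitem[KPS]{KPS} A. Krug, D. Ploog, P. Sosna, Derived categories of
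resolutions of cyclic quotient singularities, arXiv:1701.01331.

\bibitem[KV]{KV} M. Kapranov, E. Vasserot, Kleinian singularities, derived
categories and Hall algebras, Math. Ann. 316 (2000).

\bibitem[MP]{MP} R. MacPherson, C. Procesi, Making conical compactifications
wonderful, Selecta Math. 4 (1998).

\bibitem[Re]{Re} M. Reid, Young person's guide to canonical singularities, Proc.
Sympos. Pure Math. 46 (1987).

\bibitem[Vi]{Vi} A. Vistoli, Intersection theory on algebraic stacks and on their
moduli spaces, Invent. Math. 97 (1989).

\end{thebibliography}

\end{document}
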